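\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Min}{\mathrm{Min}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\centerline{\Large\bf The solutions generated by the B\"acklund transformation}
\centerline{\Large\bf of the ultradiscrete KP equation}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
All the solutions of the ultradiscrete KP equation which arise from the vacuum by $N$ B\"acklund transformations are determined, for every $N$ and any number of flows. They are characterized by explicit inequalities, which also give the least possible $N$. Every solution is shown to agree with one of them on any finite region, up to gauge. A solution which has no B\"acklund transform on the whole lattice is also given.
\end{abstract}

\section{Introduction}

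A B\"acklund transformation builds solutions of an integrable equation step by step from a trivial one. It is then natural to ask which solutions are reached, and how many steps a given solution needs.

For the ultradiscrete KP equation, the B\"acklund transformation equations were found by Shinzawa and Hirota \cite{SH}. They proved that both functions in these equations must solve the ultradiscrete KP equation. They also carried out two steps from the vacuum with a plane wave ansatz, and conjectured an $N$ soliton formula. Large families of solutions have since been constructed by ultradiscrete permanents \cite{NT1,NT2,Nagai} and by vertex operators, which can act on certain backgrounds as well \cite{Nakata1,Nakata2}. These works give sufficient conditions for a formula to be a solution. Converse results are known for the KdV reduction. Every finite state of the Box and Ball system is a soliton solution \cite{MIT}, and every real state of finite support can be undressed down to a background \cite{WNSRG,NGW}. We know of no such result for the KP equation itself, whose initial data are two dimensional.

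In this paper, we give a necessary and sufficient condition for a solution of the ultradiscrete KP equation to be reached from the vacuum in $N$ steps (Theorem \ref{main}). The condition involves only first and second differences of the solution. No ansatz, reduction, integrality or boundary condition is assumed.

We proceed as follows. First, in section 2, we show that the consistency condition of \cite{SH} is sufficient for solving the equations on a quadrant, but not on the whole lattice. Second, in section 3, we study how one transformation moves the points where a certain second difference is positive. In section 4, we prove the main theorem by an undressing procedure. Finally, in section 5, we determine which solutions are reproduced on finite regions (Theorem \ref{local}).

\section{B\"acklund transformation equations and their solvability}

Let a subscript of a function denote the increase of the corresponding variable by one. The equations of \cite{SH}, for real functions $F,G$ of $(p,q,r)\in\mathbb Z^3$, are
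\begin{equation}\label{original}
\begin{aligned}
Z_p+F_p+G_q&=\Max(Z_q+F_q+G_p,\ Z_{pq}+F_{pq}+G),\\
Z_p+F_p+G_r&=\Max(Z_r+F_r+G_p,\ Z_{pr}+F_{pr}+G),\\
Z_q+F_q+G_r&=\Max(Z_r+F_r+G_q,\ Z_{qr}+F_{qr}+G),\\
Z_{pr}+F_{pr}+G_q&=\Max(Z_{qr}+F_{qr}+G_p,\ Z_{pq}+F_{pq}+G_r),
\end{aligned}
\end{equation}
where the $Z$'s are constants. The vacuum $F=0$ satisfies their consistency condition when $Z_q+Z_{pr}=\Max(Z_p+Z_{qr},Z_r+Z_{pq})$. We assume this, and put
\[
\delta=Z_q+Z_{pr}-Z_r-Z_{pq}.
\]
We take $\delta>0$. The degenerate case $\delta=0$ is treated at the end of section 4.

Subtracting $(Z_{pq}-Z_q)p+(Z_{pq}-Z_p)q+(Z_{pr}-Z_p)r$ from $G$ removes all constants except $\delta$. The equations are unchanged when one linear function is added to both $F$ and $G$. So, in a chain of transformations, we subtract $k$ times the above function from the $k$th member.

We write the result for any number $d\ge1$ of flows. Let $n=(p,q_1,\dots,q_d)\in\mathbb Z^{d+1}$, with unit vectors $e_p,e_1,\dots,e_d$, and let the subscript $m$ of a function shift $q_m$. Fix constants $0=\kappa_1<\dots<\kappa_d$ and put $\delta_m=\kappa_{m+1}-\kappa_m$. The B\"acklund transformation equations are
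\begin{align}
F_p+G_m&=\Max(F_m+G_p-\kappa_m,\ F_{pm}+G),\label{B1}\\
F_l+G_m&=\Max(F_m+G_l-\kappa_m+\kappa_l,\ F_{lm}+G),\label{B2}\\
F_{pm}+G_l&=\Max(F_{lm}+G_p-\kappa_l,\ F_{pl}+G_m),\label{B3}
\end{align}
and the ultradiscrete KP equation is
\begin{equation}\label{KP}
F_l+F_{pm}=\Max(F_p+F_{lm},\ F_m+F_{pl}-\kappa_m+\kappa_l).
\end{equation}
Here (\ref{B1}) is imposed for all $m$, and the others for all $l<m$. The system (\ref{original}) is the case $d=2$, $(q_1,q_2)=(q,r)$, $\kappa_2=\delta$.

We write $F\to G$ if (\ref{B1})--(\ref{B3}) hold on the whole lattice. We call $F$ an \emph{$N$-fold transform of the vacuum} if there is a chain $F^{(0)}\to\dots\to F^{(N)}=F$ with $F^{(0)}$ constant.

The local structure of these equations is governed by the ultradiscrete form of the Lyness recurrence of period five.

\begin{lemma}\label{five}
For real numbers $x_i$, $i\in\mathbb Z/5$, let $R_i$ be the relation $\Min(x_i,x_{i-1}+x_{i+1})=0$. Then $R_i,R_{i+1},R_{i+3}$ imply all five relations.
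\end{lemma}

\noindent\emph{Proof.} Assume $R_1,R_2,R_4$. If $x_1,x_2>0$, then $x_3+x_5=-x_1-x_2<0$, contrary to $R_4$. By symmetry we may thus take $x_1=0$, so that $\Min(x_2,x_3)=0$. From $x_5\ge-x_2$ and $x_5\ge-x_3$ we get $x_5\ge0$, so all $x_i$ are nonnegative. If $x_3>0$ then $x_2=x_4=0$, and if $x_5>0$ then $x_4=0$. This gives $R_3$ and $R_5$. $\Box$

\medskip
Let us put
\[
a^m=F_p+G_m-F_m-G_p+\kappa_m,\qquad b^m=F_p+G_m-F_{pm}-G,
\]
so that (\ref{B1}) reads $\Min(a^m,b^m)=0$. For the five numbers
\begin{equation}\label{first}
(a^l,\ b^m,\ a^m-a^l,\ F_l+F_{pm}-F_p-F_{lm},\ b^l-b^m),
\end{equation}
the relations $R_1,\dots,R_5$ are (\ref{B1}) for $l$, (\ref{B1}) for $m$, (\ref{B2}), (\ref{KP}) and (\ref{B3}), all at the point $n$. For the five numbers
\begin{equation}\label{second}
(a^l_m,\ b^m_l,\ a^m_p-a^l_p,\ G_l+G_{pm}-G_p-G_{lm},\ b^l-b^m),
\end{equation}
they are (\ref{B1}) for $l$ at $n+e_m$, (\ref{B1}) for $m$ at $n+e_l$, (\ref{B2}) at $n+e_p$, (\ref{KP}) for $G$ at $n$, and (\ref{B3}) at $n$. In particular we recover the result of \cite{SH}: if $F\to G$, both functions solve (\ref{KP}).

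We next consider the converse. Let $\Omega$ be the region $q_1,\dots,q_d\le0$, and call the line $q_1=\dots=q_d=0$ the \emph{axis}. An equation is said to hold on $\Omega$ if it holds whenever all its points are in $\Omega$. The following lemma is close to the extension theorems for tropical Pl\"ucker functions \cite{DKK}. We prove the form that we need.

\begin{lemma}\label{cauchy}
Let $G$ solve (\ref{KP}) on $\Omega$. Every function on the axis extends to a function $F$ such that (\ref{B1})--(\ref{KP}) hold on $\Omega$.
\end{lemma}

\noindent\emph{Proof.} Label the lines parallel to the axis by $\mathbf q=(q_1,\dots,q_d)$. Equation (\ref{B1}) determines $F$ on the line $\mathbf q$ from $F$ on the line $\mathbf q+e_m$. Start from any values on $\mathbf q+e_l+e_m$, and compute the lines $\mathbf q+e_m$ and $\mathbf q+e_l$. Lemma \ref{five} for (\ref{second}) gives (\ref{B2}) and (\ref{B3}) at all points of the line $\mathbf q$. Now compute this line by (\ref{B1}) for $l$. Then $R_5,R_1,R_3$ hold for (\ref{first}), so (\ref{B1}) for $m$ and (\ref{KP}) hold too. Thus any two steps commute, and $F$ is well defined. $\Box$

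\medskip
Exchanging (\ref{first}) and (\ref{second}), we can likewise solve for $G$ on the region $q_1,\dots,q_d\ge0$, given any solution $F$ and any values of $G$ on the axis.

On the whole lattice the situation is different. Let $d=2$, and take
\[
F=\tfrac12\delta(p+q)^2+\Phi(p,p+q+r),
\]
where $\Phi(x+1,z+1)-\Phi(x+1,z)-\Phi(x,z+1)+\Phi(x,z)=|x+z|$. This function solves (\ref{KP}), since $F_q+F_{pr}=F_r+F_{pq}-\delta\ge F_p+F_{qr}$. We show that \emph{there is no $G$ with $F\to G$}.

Suppose there were one. Regard $\psi=G-F_q$ on the plane $r=0$ as a function of $c=2p+q$ and $q$. Then (\ref{B1}) becomes
\[
\psi(c,q)=|c|+\Max(\psi(c-1,q-1),\ \psi(c+1,q-1)).
\]
Following a maximal term backwards, we obtain an infinite walk $c_0,c_1,\dots$. Each finite piece of it maximizes $\sum|c_k|$ among the walks with the same ends and length. It cannot visit $0$ three times, since a walk going straight out and back between the first and third visits would be better. So it eventually has one sign, say positive. There it has no local minimum, since $c,c+1,c$ is better than $c,c-1,c$. Hence it increases forever from some point $(c,q)$. A walk from $(c+2,q)$ can run parallel to it and join it at the $k$th step. This gives $\psi(c+2,q)\ge\psi(c,q)+2k$ for every $k$, which is impossible.

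To construct chains on the whole lattice, we shall therefore need bounds in addition to Lemma \ref{cauchy}.

\section{Ultradiscrete linear equation in a plane}

In this section we study a single equation (\ref{B1}). We introduce
\begin{equation}\label{w}
w^m=F_m+F_{pm}-F_p-F_{mm},
\end{equation}
and write $W^m$ for the same expression in $G$.

Let us fix $m$ and drop this superscript. In a plane where only $p$ and $q_m$ vary, we use the coordinates $[i,j]=[p,p+q_m]$, so that $e_p=[1,1]$. We write $n\preceq n'$ if both coordinates of $n'-n$ are nonnegative, and $n\prec n'$ if both are positive. The definitions give the identities
\begin{equation}\label{cons}
\begin{aligned}
(a+w)[i,j]&=a[i,j+1]+W[i,j],\\
(b+w)[i+1,j+1]&=b[i,j+1]+W[i,j].
\end{aligned}
\end{equation}
Since $\Min(a,b)=0$, it follows that
\begin{align}
W[i,j]&=\Min\big((a+w)[i,j],\ (b+w)[i+1,j+1]\big),\label{up}\\
w[i,j]&=\Min\big(a[i,j+1]+W[i,j],\ b[i-1,j]+W[i-1,j-1]\big).\label{down}
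\end{align}
These are the local rules of the Robinson--Schensted--Knuth correspondence, whose relation to the octahedron recurrence is known \cite{DK}. The next two lemmas adapt the idea of Viennot's shadow lines \cite{Viennot} to real weights and general boundary values.

\begin{lemma}\label{forward}
Let (\ref{B1}) hold on the plane and let $w\ge0$. Then $W\ge0$. If $n\preceq n'$, $(b+w)(n)>0$ and $(a+w)(n')>0$, then $w(c)>0$ for some $c$ with $n\preceq c\preceq n'$.
\end{lemma}

\noindent\emph{Proof.} The first claim follows from (\ref{up}). Let $n=[i,j]$ and $n'=[i',j']$, and suppose that $w=0$ on the rectangle between them. Then (\ref{cons}) gives $b[i',j]\ge b[i,j]>0$ and $a[i',j]\ge a[i',j']>0$. This contradicts $\Min(a,b)=0$. $\Box$

\begin{lemma}\label{backward}
Let (\ref{B1}) hold for $j\le i$, and let $W\ge0$ for $j<i$. Then $w\ge0$ for $j<i$. Moreover, let $j<i$ and $w[i,j]>0$.
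\begin{itemize}
\item[(a)] If $a[i,i]=0$, then $W[i,h]>0$ for some $j\le h<i$.
\item[(b)] If $b[j,j]=0$, then $W[h,j-1]>0$ for some $j\le h<i$.
\item[(c)] If $a[i,i]=0$, and $w[i',j']>0$ at a point $[i',j']\succ[i,j]$ with $j'<i'$, then $W(c)>0$ at a point of the open half plane with $[i,j]\preceq c\prec[i',j']$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} The first claim follows from (\ref{down}). Summing (\ref{cons}), we obtain
\begin{align*}
w[i,j]&\le a[i,k]+\sum_{h=j}^{k-1}W[i,h] &&(j<k\le i),\\
w[i,j]&\le b[k,j]+\sum_{h=k}^{i-1}W[h,j-1] &&(j\le k<i).
\end{align*}
The choices $k=i$ and $k=j$, respectively, give (a) and (b). If $j'\ge i$, then (c) follows from (a). If $j'<i$, use the first inequality with $k=j'$, and the second one for the point $[i',j']$ with $k=i$. If (c) failed, both sums would vanish, and both $a[i,j']$ and $b[i,j']$ would be positive. $\Box$

\section{The solutions generated from the vacuum}

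Let us introduce the first differences
\[
u^0=F_1-F_p,\qquad u^m=F_m-F_{m+1}\quad(0<m<d),\qquad u^d=F_d-F.
\]
They determine $F$ up to a constant. We write $U^m$ for those of $G$, and put
\[
A^0=U^0-u^0,\qquad A^m=\delta_m+u^m-U^m\quad(0<m<d),
\]
\[
B^m=U^m-u^m_p\quad(0<m\le d).
\]
Then
\begin{equation}\label{AB}
a^m=A^0+\dots+A^{m-1},\qquad b^m=B^m+\dots+B^d.
\end{equation}
Equations (\ref{B1})--(\ref{B3}) imply that all $A^m$ and $B^m$ are nonnegative.

As an example, take $d=2$ and $F=0$. The numbers (\ref{first}) are $(U^0,U^2,\delta-U^1,0,U^1)$. So $0\to G$ holds exactly when these are nonnegative and
\[
U^0>0\ \Rightarrow\ U^1=0,\qquad U^2>0\ \Rightarrow\ U^1=\delta .
\]
The plane waves of \cite{SH} satisfy these conditions. So does $G=\Min(0,\delta(p+q))$, which is not a maximum of plane waves. Thus the plane wave ansatz misses solutions already at the first step.

To state the general condition, let $\theta(u)=1$ for $u>0$ and $\theta(u)=0$ otherwise. Given $F$ and $N$, define the integer valued functions
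\begin{equation}\label{labels}
\begin{aligned}
\lambda^m&=\lceil u^m/\delta_m\rceil\quad(1\le m<d),&\lambda^d&=\theta(u^d),\\
\mu^m&=\lfloor u^{m-1}/\delta_{m-1}\rfloor\quad(1<m\le d),\quad&\mu^1&=N-\theta(u^0).
\end{aligned}
\end{equation}
An \emph{$m$-ladder} of $F$ with $k$ rungs is a sequence
\[
n\preceq c_1\prec c_2\prec\dots\prec c_k\prec n'
\]
in one $(p,q_m)$ plane, such that $w^m>0$ at every rung $c_1,\dots,c_k$. For $k=0$ it is just a pair $n\preceq n'$.

\begin{theorem}\label{main}
Let $N\ge0$. A function $F:\mathbb Z^{d+1}\to\mathbb R$ is an $N$-fold transform of the vacuum if and only if
\begin{itemize}
\item[(i)] $F$ solves the ultradiscrete KP equation (\ref{KP}),
\item[(ii)] $u^0,\dots,u^d$ and $w^1,\dots,w^d$ are nonnegative, and
\item[(iii)] for each $m$, every $m$-ladder from $n$ to $n'$ with $k$ rungs satisfies
\begin{equation}\label{ladder}
\lambda^m(n)+k\le\mu^m(n').
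\end{equation}
\end{itemize}
\end{theorem}

In both parts of the proof, $\lambda,\mu$ refer to $F$ and $N-1$, while $\tilde\lambda,\tilde\mu$ refer to $G$ and $N$.

\medskip\noindent\emph{Proof of necessity.} A constant satisfies the conditions for $N=0$. Let $F$ satisfy them for $N-1$, and let $F\to G$. Then $G$ satisfies (i) by section 2. It satisfies (ii) by $A^0,B^m\ge0$ and Lemma \ref{forward}.

Fix $m$ and drop the superscript. From (\ref{AB}), (\ref{labels}) and the nonnegativity of the $A$'s and $B$'s, we have
\begin{equation}\label{compare}
\begin{aligned}
&\tilde\lambda(n)\le\lambda(n)+1,\quad&&\tilde\lambda(n)=\lambda(n+e_p)\ \mbox{ if }b(n)=0,\\
&\tilde\mu(n)\ge\mu(n+e_p),\quad&&\tilde\mu(n)=\mu(n)+1\ \mbox{ if }a(n)=0.
\end{aligned}
\end{equation}
Take a ladder of $G$ from $n$ to $n'$ with rungs $c_1,\dots,c_k$. Put $\epsilon=1-\theta(b(n))$ and $\eta=1-\theta(a(n'))$. If $k=0$ and $\eta=1$, then
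\[
\tilde\lambda(n)\le\lambda(n)+1\le\mu(n')+1=\tilde\mu(n').
\]
In all other cases consider the $k+1$ pairs
\[
(n,c_1),\ (c_1+e_p,c_2),\ \dots,\ (c_k+e_p,n'),
\]
which for $k=0$ means the single pair $(n,n')$. Discard the first pair if $\epsilon=1$, and the last if $\eta=1$. By (\ref{up}), Lemma \ref{forward} applies to each remaining pair. The points that it supplies are the $k+1-\epsilon-\eta$ rungs of a ladder of $F$ from $n+\epsilon e_p$ to $n'+(1-\eta)e_p$. Using (\ref{compare}), we conclude that
\[
\tilde\lambda(n)+k\le\lambda(n+\epsilon e_p)+1-\epsilon+k
\le\mu(n'+(1-\eta)e_p)+\eta\le\tilde\mu(n').\quad\Box
\]

\medskip\noindent\emph{Proof of sufficiency.} We undress the solution on $\Omega$, and then move the axis to infinity.

Let $\hat\Omega$ be the union of $\Omega$ and the $d$ lines $\mathbf q=e_m$. Let $\Pi_m$ be the half plane where $q_m<0$ and the other $q_l$ vanish. In the coordinates of section 3, $\Pi_m$ is $j<i$ and the axis is $j=i$. We call a function on $\hat\Omega$ \emph{$N$-admissible} if
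\begin{itemize}
\item it solves (\ref{KP}) on $\Omega$, and $w^m\ge0$ on $\Pi_m$ for every $m$;
\item on the axis, all $u^m\ge0$, and $u^m_p\le u^m+\delta_m$ for $0<m<d$;
\item (\ref{ladder}) holds for the $m$-ladders with ends on the axis and rungs in $\Pi_m$.
\end{itemize}
A function satisfying (i)--(iii) is $N$-admissible, because (\ref{KP}) for the pair $m,m+1$ gives $u^m_p\le u^m+\delta_m$.

\medskip\noindent\emph{Step 1: the undressing.} Let $G$ be $N$-admissible with $N\ge1$. The ladders with $n=n'$, together with (\ref{labels}), give on the axis
\begin{equation}\label{order}
N\ge\tilde\mu^1\ge\tilde\lambda^1\ge\tilde\mu^2\ge\dots\ge\tilde\mu^d\ge\tilde\lambda^d\ge0.
\end{equation}
Write $x^+=\Max(x,0)$. At the points of the axis we prescribe
\begin{equation}\label{undress}
u^0=\begin{cases}U^0&(N\ge2),\\0&(N=1),\end{cases}\qquad
u^m=(U^m-\delta_m)^+\quad(0<m<d),\qquad u^d=0.
\end{equation}
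These are the differences along the path $n,\ n+e_d,\ \dots,\ n+e_1,\ n+e_p,\ \dots$, which passes once through each point of the axis and of the lines $\mathbf q=e_m$. So they define $F$ there, up to a constant. We extend $F$ from the axis to $\Omega$ by Lemma \ref{cauchy}.

On the axis we now have
\begin{equation}\label{lower}
\lambda^m=(\tilde\lambda^m-1)^+,\qquad\mu^m=(\tilde\mu^m-1)^+.
\end{equation}
Also $B^d=U^d$, while $A^0=0$ for $N\ge2$ and $A^0=U^0$ for $N=1$. For $0<m<d$,
\[
A^m=(\delta_m-U^m)^+,\qquad B^m=\Min(U^m,\ \delta_m+U^m-U^m_p).
\]
All these numbers are nonnegative. Moreover $A^{m-1}=0$ if $\tilde\mu^m\ge1$, and $B^m=0$ if $\tilde\lambda^m=0$. By (\ref{AB}) and (\ref{order}), we obtain on the axis
\begin{equation}\label{boundary}
\tilde\mu^m\ge1\ \Rightarrow\ a^m=0,\qquad\tilde\lambda^m=0\ \Rightarrow\ b^m=0.
\end{equation}
At least one of these cases occurs at each point, since $\tilde\lambda^m\le\tilde\mu^m$. Thus (\ref{B1}) holds on the axis as well as on $\Pi_m$. Lemma \ref{backward} applies, and in particular $w^m\ge0$ on $\Pi_m$.

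\medskip\noindent\emph{Step 2: $F$ is $(N-1)$-admissible.} The conditions on $u^m$ are immediate from (\ref{undress}), so only (\ref{ladder}) remains. Fix $m$, and take a ladder of $F$ from $[s,s]$ to $[s',s']$ with rungs $c_1,\dots,c_k$ in $\Pi_m$. For $k=0$ the inequality follows from (\ref{lower}). Let $k\ge1$.

We claim that $a[i,i]=0$ for every rung $[i,j]$. Otherwise $\tilde\mu[i,i]=0$ by (\ref{boundary}). Since $[j,j]\preceq[i,i]$, this forces $\tilde\lambda[j,j]=0$, and so $b[j,j]=0$. Lemma \ref{backward}(b) then gives a ladder
\[
[j-1,j-1]\preceq[h,j-1]\prec[i,i]
\]
of $G$ with one rung. This contradicts $\tilde\mu[i,i]=0$.

We may therefore apply Lemma \ref{backward}(c) to each pair of consecutive rungs, and Lemma \ref{backward}(a) to the last rung. We obtain points $c'_1,\dots,c'_k$ of $\Pi_m$ with $W>0$ and
\[
c_1\preceq c'_1\prec c_2\preceq c'_2\prec\dots\prec c_k\preceq c'_k\prec[s',s'].
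\]
Hence $\tilde\lambda[s,s]+k\le\tilde\mu[s',s']$.

We also have $1+k\le\tilde\mu[s',s']$. Indeed, let $c_1=[i,j]$. If $\tilde\lambda[j,j]\ge1$, we start the new ladder at $[j,j]$. If $\tilde\lambda[j,j]=0$, then $b[j,j]=0$, and Lemma \ref{backward}(b) supplies one more rung $[h,j-1]\prec c_1$. In that case we start at $[j-1,j-1]$.

The two inequalities together give
\[
(\tilde\lambda[s,s]-1)^++k\le\tilde\mu[s',s']-1.
\]
By (\ref{lower}), this is (\ref{ladder}) for $F$.

\medskip\noindent\emph{Step 3: a $0$-admissible function $F$ is constant.} By (\ref{order}) with $N=0$, all $u^m$ vanish on the axis. So we may assume $F=0$ on the axis and on the lines $\mathbf q=e_m$. A point of $\Pi_m$ with $w^m>0$ would be the rung of a ladder violating (\ref{ladder}). Hence $w^m=0$ on $\Pi_m$, and (\ref{w}) gives $F=0$ there, line by line.

Every other line $\mathbf q$ of $\Omega$ has $q_l,q_m<0$ for some $l<m$. By induction on $-\sum q_i$, equation (\ref{KP}) on that line reads $0=\Max(F_p,\kappa_l-\kappa_m)$. Since $\kappa_l<\kappa_m$, we get $F_p=0$.

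\medskip\noindent\emph{Step 4: passage to the whole lattice.} An admissible function has $u^0\ge0$ and $u^d\ge0$ wherever all $q_m<0$. Indeed, (\ref{KP}) gives $u^0\ge u^0_m$ for $m>1$, and on $\Pi_1$ we have $u^0-u^0_1=w^1\ge0$. So $u^0$ is at least its value at some point of the axis. Similarly, (\ref{KP}) gives $u^d_p\ge u^d_l$ for $l<d$, and $u^d_p-u^d_d=w^d\ge0$ on $\Pi_d$.

Together with $A^m,B^m\ge0$, this shows that the undressing of Step 1 satisfies
\begin{equation}\label{bounds}
\begin{gathered}
0\le u^0(n)\le U^0(n),\qquad 0\le u^d(n)\le U^d(n-e_p),\\
U^m(n)-\delta_m\le u^m(n)\le U^m(n-e_p)\qquad(0<m<d)
\end{gathered}
\end{equation}
wherever all $q_m<0$.

Now let $F$ satisfy (i)--(iii). Place the axis at $\mathbf q=(R,\dots,R)$ and undress $N$ times. We obtain a chain from a constant to $F$ on the region $q_1,\dots,q_d\le R$. Normalize its members other than $F$ to vanish at the origin. By (\ref{bounds}), applied successively from $F$ downwards, their values at each fixed point stay bounded as $R\to\infty$. A diagonal subsequence therefore converges at every point. Equations (\ref{B1})--(\ref{B3}) pass to the limit, which is the required chain. $\Box$

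\medskip
The number $N$ enters the conditions only through $\mu^1$. So, when $F$ can be reached from the vacuum, \emph{the least number of steps is}
\begin{equation}\label{least}
N(F)=\Max\big(\lambda^1(n)+k+\theta(u^0(n'))\big),
\end{equation}
\emph{where the maximum is over all $1$-ladders of $F$.}

For example, let $d=2$ and let $\sigma$ be a permutation of $1,\dots,L$. Put
\[
F=-\delta\cdot\#\{\,i:\ i<p,\ \sigma(i)\ge p+q-1\,\}.
\]
Then $u^2=w^2=0$, the values of $u^0$ and $u^1$ are $0$ or $\delta$, and (\ref{KP}) holds. The function $w^1$ equals $\delta$ at the points $[i,\sigma(i)]$ and vanishes elsewhere. If $u^1(n)>0$, there is such a point $c\prec n$. If $u^0(n')>0$, there is such a point $c\succeq n'$. Hence $F$ is reached from the vacuum, and $N(F)$ is the length of the longest increasing subsequence of $\sigma$.

The criterion is simpler if we allow the addition of a linear function, which is a symmetry of (\ref{KP}).

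\begin{corollary}\label{linear}
A solution $F$ of (\ref{KP}) is the sum of a linear function and an $N$-fold transform of the vacuum, for some $N$, if and only if all $w^m$ are nonnegative, $u^0$ and $u^d$ are bounded below, $u^1,\dots,u^{d-1}$ are bounded, and the number of rungs of its ladders is bounded.
\end{corollary}

\noindent\emph{Proof.} A linear function shifts $u^0,\dots,u^d$ by arbitrary constants and does not change $w^m$. Necessity follows from Theorem \ref{main} and (\ref{order}). Conversely, let $k_0$ bound the number of rungs. First make $u^0$ and $u^d$ nonnegative. Then, for $m=d,\dots,2$ in turn, shift $u^{m-1}$ until $\inf\mu^m\ge\sup\lambda^m+k_0$. Finally take $N\ge\sup\lambda^1+k_0+1$. $\Box$

\medskip
We can now treat $\delta=0$. The normalization of section 2 then gives (\ref{B1}) with $\kappa_1=\kappa_2=0$. So $F_q=F_r$ implies $G_q=G_r$, and every transform of the vacuum depends only on $p$ and $q+r$. For such functions the last two equations of (\ref{original}) follow from $b+w\ge0$ and $a+w\ge0$, which hold along the chain by Lemma \ref{forward}. This case is therefore Theorem \ref{main} with $d=1$.

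\section{The solutions in a finite region}

In this section $d=2$ and $\delta>0$. We use the coordinates
\[
x=p,\qquad y=p+q,\qquad z=p+q+r,
\]
with forward differences $\Delta_x,\Delta_y,\Delta_z$. Equation (\ref{KP}) becomes
\begin{equation}\label{xyz}
\Min(\Delta_x\Delta_zF,\ S_F)=0,\qquad
S_F=\delta+\Delta_yF(x,y-1,z)-\Delta_yF(x+1,y,z+1).
\end{equation}
A function is \emph{supermodular} if its three mixed second differences in $x,y,z$ are nonnegative.

Let us first show that $F\to G$ preserves supermodularity. The inequality $\Delta_x\Delta_zG\ge0$ is part of (\ref{xyz}). The other two mixed differences of $G$ are, up to shifts,
\[
U^0_r-U^0_q=U^1_p-U^1_q\qquad\mbox{and}\qquad U^1_r-U^1=U^2_q-U^2_r.
\]
Equations (\ref{B3}) and (\ref{B2}) read
\[
\Min(U^0-u^0_r,\ U^1-u^1_p)=0,\qquad\Min(\delta+u^1-U^1,\ U^2-u^2_q)=0.
\]
By the first equation, either $U^0_q=u^0_{qr}$ or $U^1_q=u^1_{pq}$. The first difference is accordingly at least $(u^0_r-u^0_q)_r$ or $(u^1_p-u^1_q)_p$. By the second equation, either $U^1_r=\delta+u^1_r$ or $U^2_r=u^2_{qr}$. The second difference is accordingly at least $u^1_r-u^1$ or $(u^2_q-u^2_r)_q$. All four bounds are mixed differences of $F$. Thus every transform of the vacuum is supermodular.

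We now show that this is the only restriction visible in a finite region. Let $F$ be a solution which is supermodular on the cube $[0,L+1]^3$, where $L\ge1$. We construct a solution $H$ which satisfies Corollary \ref{linear} and equals $F$ on the simplex $0\le x\le y\le z\le L$.

Let $\bar x$ be the point of $[0,L]$ nearest to $x$. Put
\[
\xi=\Min(\bar x,\bar y),\quad\zeta=\Max(\bar y,\bar z),\quad
\phi(x)=-K(x-L)^2,\quad\chi(z)=-Kz^2,
\]
and define
\[
H=F(\xi,\bar y,\zeta)+\phi(\xi)-\phi(\bar x)+\chi(\zeta)-\chi(\bar z)-K'|y-\bar y|.
\]
Here $K$ exceeds the absolute values of all first differences of $F$ on the cube, and $K'$ will be chosen large. Clearly $H=F$ on the simplex, and the first differences of $H$ are bounded.

For $0\le x<L$ and for $0\le z<L$, respectively, we have
\begin{align*}
\Delta_xH&=-\Delta\phi(x)+\theta(\bar y-x)\,\big(\Delta_xF(x,\bar y,\zeta)+\Delta\phi(x)\big),\\
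\Delta_zH&=-\Delta\chi(z)+\theta(z+1-\bar y)\,\big(\Delta_zF(\xi,\bar y,z)+\Delta\chi(z)\big).
\end{align*}
Outside these ranges the respective differences vanish. The last bracket is positive in the first line and negative in the second. It follows that $\Delta_xH$ is nondecreasing in $y$ and $z$, and that $\Delta_zH$ is nondecreasing in $y$. So $H$ is supermodular.

Next we check (\ref{xyz}) for $H$. If $0\le x<y\le z<L$, all six points of the equation lie in the simplex, and it holds. Otherwise $\Delta_x\Delta_zH=0$, and we need only $S_H\ge0$.

For $y<0$ or $y>L$ we have $S_H=\delta$. For $y=0$ or $y=L$, $S_H$ is $K'$ plus a bounded term independent of $K'$, so it is positive for large $K'$. Let $0<y<L$. The term $\phi(\xi)$ contributes $2K$ to $S_H$ if $x\ge y$, and $0$ otherwise. The term $\chi(\zeta)$ contributes $2K$ if $z<y$, and $0$ otherwise. The term $F$ contributes more than $-2K$. This leaves the case $x<y\le z$, where the supermodularity of $F$ gives
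\[
S_H=\delta+\Delta_yF(\bar x,y-1,\bar z)-\Delta_yF(\overline{x+1},y,\overline{z+1})
\ge S_F(\bar x,y,\bar z)\ge0.
\]

Finally, the functions (\ref{w}) for $H$ are
\begin{align*}
w^1&=\Delta_xH(x,y+2,z+2)-\Delta_xH(x,y+1,z+1),\\
w^2&=\Delta_zH(x+1,y+1,z+1)-\Delta_zH(x,y,z+1).
\end{align*}
They are nonnegative, and vanish except for $L$ values of $x$ and of $z$, respectively. The rungs of a $1$-ladder have distinct $x$, and those of a $2$-ladder have distinct $z$. So no ladder has more than $L$ rungs, and Corollary \ref{linear} applies to $H$.

Any finite set can be translated into such a simplex. Moreover, if $F$ is an arbitrary solution, then so is $F-C(q^2+r^2)$. This gauge transformation adds $2C$ to $\Delta_x\Delta_yF$ and to $\Delta_y\Delta_zF$, so for large $C$ it makes $F$ supermodular on the cube. We have proved the following result.

\begin{theorem}\label{local}
Let $d=2$, $\delta>0$, and let $F$ be a solution of (\ref{KP}).
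\begin{itemize}
\item[(a)] $F$ is supermodular if and only if, on each finite set, it agrees up to a linear function with an $N$-fold transform of the vacuum for some $N$.
\item[(b)] For any $F$ and any finite set, there are $C$ and $N$ such that $F-C(q^2+r^2)$ agrees on that set, up to a linear function, with an $N$-fold transform of the vacuum.
\end{itemize}
\end{theorem}

The field $F_r+F_{pq}-F_p-F_{qr}$ used in \cite{SH} to display the solitons is unchanged by linear functions and by $q^2+r^2$. Hence every finite pattern which this field shows in any solution also occurs in a solution generated from the vacuum.

\section{Conclusion}

We have determined the solutions which the B\"acklund transformation of the ultradiscrete KP equation generates from the vacuum. The $N$-fold transforms are exactly the solutions with nonnegative $u^m$ and $w^m$ which satisfy the ladder inequalities (\ref{ladder}), and the least number of steps is (\ref{least}). The proof uses the undressing rule (\ref{undress}), which lowers $N$ by one. The bounds (\ref{bounds}) carry the resulting chain from a quadrant to the whole lattice, where the consistency condition alone does not ensure solvability. On finite regions, the transformation reproduces every solution up to gauge.

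\end{document}
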